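\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Classification\\ of $\Gamma$-Conformal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Golenishcheva-Kutuzova and Kac, a $\Gamma$-conformal
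algebra amounts to a Lie algebra with an action of the group $\Gamma$,
subject to a finiteness condition. We prove both directions at once by
a reversible substitution in the axioms, with no auxiliary lemmas. The
same substitution classifies the representations and turns the general
$\Gamma$-conformal algebra into a Lie algebra of operators, so that its
Jacobi identity needs no verification.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
\label{sec:0}

Twisted loop algebras and the Lie algebras of the quantum torus are
generated by fields whose operator product expansions have the form
\[
  a(z)b(w)\sim\sum_{\alpha\in\Gamma}
  \frac{(a_{(\alpha)}b)(w)}{z-\alpha w}\,,
\]
where $\Gamma$ is a subgroup of $\CC^\times$ and the sum is finite.
Golenishcheva-Kutuzova and Kac \cite{GK} took the relations between the
products $a_{(\alpha)}b$ and the dilations
$T_\alpha a(z)=\alpha a(\alpha z)$ as the axioms (C0)--(C3) of a
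\emph{$\Gamma$-conformal algebra} (Definition~\ref{def:conf}). These
axioms make sense for any group $\Gamma$. The main theorem of that
paper \cite[Theorem~3.1]{GK} identifies $\Gamma$-conformal algebras,
through the formula
\begin{equation}
  \label{eq:dict}
  a_{(\alpha)}b=[T_\alpha a,b]\,,
\end{equation}
with Lie algebras on which $\Gamma$ acts by automorphisms so that, for
fixed $a$ and $b$, only finitely many of the brackets \eqref{eq:dict}
are non-zero.

The theory has since been extended to poles of higher order
\cite{K,L2}, to pseudoalgebras over smash products with a group algebra
\cite[\S\,5]{BDK}, and to vertex algebras \cite[Theorem~6.5]{L1}. For
torsion-free $\Gamma$, the simple and semisimple algebras of finite
type are classified in \cite{GuKo}. The result of \cite{BDK} contains
the theorem as a special case but uses the formalism of pseudoalgebras.
The simplest earlier proof that we know is the original one.

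That proof has two halves. The first derives from the axioms, one after
the other, the identities
\begin{equation}
  \label{eq:old}
  a_{(\beta)}T_\alpha b=T_\alpha(a_{(\alpha^{-1}\beta)}b)\,,\qquad
  (T_\alpha a)_{(\beta)}(T_\alpha b)
     =T_\alpha(a_{(\alpha^{-1}\beta\alpha)}b)\,,
\end{equation}
and concludes that $a_{(1)}b$ is a $\Gamma$-invariant Lie bracket. The
second, which is left to the reader, verifies the four axioms for the
products \eqref{eq:dict}.

We make the substitution \eqref{eq:dict} at the outset, for an
\emph{arbitrary} bilinear bracket. The skew-symmetry axiom then becomes
\[
  [T_\alpha a,T_\alpha b]=-T_\alpha[b,a]\,,
\]
which says exactly that the bracket is skew-symmetric and
$\Gamma$-invariant. The identities \eqref{eq:old} are no longer needed,
and since every step is an equivalence, there is no converse left to
check (Theorem~\ref{thm:main}). The correspondence itself is that of
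\cite{GK}, and its original proof is already elementary, so the saving
here is small in absolute terms: one argument replaces two.

The saving is larger in the theory of representations. The same
substitution gives their classification \cite[Theorem~4.1]{GK}
(Theorem~\ref{thm:mod}). It also gives the description of the general
$\Gamma$-conformal algebra $gc(V,\Gamma)$
\cite[Theorem~4.2 and Corollary~4.1]{GK}, without the term-by-term
checks of skew-symmetry, the Jacobi identity and the module axiom made
there, and without a reduction to free modules (Theorem~\ref{thm:gc}).
The matrix model that we arrive at appears for $\Gamma=\ZZ$ in
\cite[Example~3.2]{GK}. For completeness, in \S\,\ref{sec:3} we recover
the Lie algebra attached to a character of $\Gamma$, following Li
\cite{L2}.

Throughout, $\Gamma$ is an arbitrary group with unit $1$. Its action on
a left $\CC[\Gamma]$-module is written $\alpha\mapsto T_\alpha$, and
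``almost all'' means all but finitely many. No outside results are
used.

\section{$\Gamma$-conformal algebras and admissible pairs}
\label{sec:1}

The definitions in this section and the next are those of \cite{GK}.

\begin{definition}
\label{def:conf}
A \emph{$\Gamma$-conformal algebra} consists of a $\CC[\Gamma]$-module
$R$ and a family of $\CC$-bilinear products $a_{(\alpha)}b$ on $R$,
indexed by $\alpha\in\Gamma$, such that for all $a,b,c\in R$ and
$\alpha,\beta\in\Gamma$:
\begin{itemize}
\item[(C0)] $a_{(\gamma)}b=0$ for almost all $\gamma\in\Gamma$,
\item[(C1)] $(T_\alpha a)_{(\beta)}b=a_{(\beta\alpha)}b$,
\item[(C2)] $a_{(\alpha)}b=-T_\alpha(b_{(\alpha^{-1})}a)$,
\item[(C3)] $a_{(\alpha)}(b_{(\beta)}c)
   =(a_{(\beta^{-1}\alpha)}b)_{(\beta)}c+b_{(\beta)}(a_{(\alpha)}c)$.
\end{itemize}
\end{definition}

\begin{definition}
\label{def:adm}
An \emph{admissible pair} $(\fg,\varphi)$ consists of a Lie algebra
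$\fg$ and a homomorphism $\varphi:\Gamma\to\Aut\fg$,
$\alpha\mapsto T_\alpha$, such that for all $a,b\in\fg$
\begin{equation}
  \label{eq:fin}
  [T_\gamma a,b]=0\quad\text{for almost all }\gamma\in\Gamma\,.
\end{equation}
\end{definition}

\begin{theorem}
\label{thm:main}
On any $\CC[\Gamma]$-module $R$, formula \eqref{eq:dict} is a bijection
between the Lie brackets that make $R$ an admissible pair and the
structures of a $\Gamma$-conformal algebra. The two structures have the
same homomorphisms. Thus admissible pairs classify $\Gamma$-conformal
algebras.
\end{theorem}

\begin{proof}
Axiom (C1) with $\beta=1$ is \eqref{eq:dict} for the bracket
$[a,b]=a_{(1)}b$. For any bilinear bracket, the products
\eqref{eq:dict} satisfy (C1), because $T_\beta T_\alpha=T_{\beta\alpha}$,
and they return the bracket at $\alpha=1$. So \eqref{eq:dict} is a
bijection between bilinear brackets and families of products satisfying
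(C1). We rewrite the other axioms in terms of the bracket.

Axiom (C0) is \eqref{eq:fin}.

In (C2) we may replace $b$ by $T_\alpha b$, as $T_\alpha$ is invertible.
It then reads
\begin{equation}
  \label{eq:key}
  [T_\alpha a,T_\alpha b]=-T_\alpha[b,a]\,.
\end{equation}
The case $\alpha=1$ is skew-symmetry, and given skew-symmetry,
\eqref{eq:key} says that $T_\alpha$ preserves the bracket. So (C2) holds
iff the bracket is skew-symmetric and $\Gamma$ acts by automorphisms.

When this is so, we have
\begin{equation}
  \label{eq:mid}
  T_\beta(a_{(\beta^{-1}\alpha)}b)
  =T_\beta[T_{\beta^{-1}\alpha}a,b]=[T_\alpha a,T_\beta b]\,.
\end{equation}
Hence, with $x=T_\alpha a$ and $y=T_\beta b$, axiom (C3) reads
\[
  [x,[y,c]]=[[x,y],c]+[y,[x,c]]\,.
\]
As $x$, $y$, $c$ range over all of $R$, this is the Jacobi identity.

Finally, by \eqref{eq:dict}, a $\CC[\Gamma]$-linear map preserves all
the products iff it preserves the bracket.
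\end{proof}

\begin{remark}
The right $\Gamma$-conformal algebras of \cite{GK} are the algebras of
Definition~\ref{def:conf} for the opposite group, so the theorem covers
them too.
\end{remark}

\section{Representations and the algebra $gc(V,\Gamma)$}
\label{sec:2}

\begin{definition}
\label{def:mod}
A \emph{module} over a $\Gamma$-conformal algebra $R$ consists of a
$\CC[\Gamma]$-module $M$ and linear maps $R\to\End_\CC M$,
$a\mapsto a^M_{(\alpha)}$, indexed by $\alpha\in\Gamma$, such that for
all $a,b\in R$, $v\in M$ and $\alpha,\beta\in\Gamma$:
\begin{itemize}
\item[(M0)] $a^M_{(\gamma)}v=0$ for almost all $\gamma\in\Gamma$,
\item[(M1)] $(T_\alpha a)^M_{(\beta)}=a^M_{(\beta\alpha)}$ \ and \
   $a^M_{(\beta)}T_\alpha=T_\alpha\, a^M_{(\alpha^{-1}\beta)}$,
\item[(M2)] $[a^M_{(\alpha)},b^M_{(\beta)}]
   =(a_{(\beta^{-1}\alpha)}b)^M_{(\beta)}$.
\end{itemize}
\end{definition}

\begin{theorem}
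\label{thm:mod}
Let $R$ correspond to the admissible pair $(\fg,\varphi)$, and let $M$
be a $\CC[\Gamma]$-module. The formula $a^M_{(\alpha)}=\rho(T_\alpha a)$
is a bijection between $R$-module structures on $M$ and representations
$\rho$ of $\fg$ in $M$ such that, for all $a\in\fg$, $v\in M$ and
$\alpha\in\Gamma$,
\begin{gather}
  \rho(T_\alpha a)\,T_\alpha=T_\alpha\,\rho(a)\,,\label{eq:equiv}\\
  \rho(T_\gamma a)v=0\quad\text{for almost all }\gamma\in\Gamma\,.
  \label{eq:finmod}
\end{gather}
\end{theorem}

\begin{proof}
As with (C1), the first equation of (M1) holds iff
$a^M_{(\alpha)}=\rho(T_\alpha a)$ for a linear map
$\rho:R\to\End_\CC M$, necessarily $\rho(a)=a^M_{(1)}$. The second
equation is then \eqref{eq:equiv} for the element
$T_{\alpha^{-1}\beta}a$, which ranges over $R$. Axiom (M0) is
\eqref{eq:finmod}. By \eqref{eq:mid}, axiom (M2) is
$[\rho(x),\rho(y)]=\rho([x,y])$ for $x=T_\alpha a$, $y=T_\beta b$.
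\end{proof}

For a $\CC[\Gamma]$-module $V$, the space $gc(V,\Gamma)$ of
\emph{$\Gamma$-conformal endomorphisms} consists of the families
$a=\{a_{(\beta)}\}_{\beta\in\Gamma}$ in $\End_\CC V$ such that each
$v\in V$ is killed by almost all $a_{(\beta)}$ and
\begin{equation}
  \label{eq:cend}
  a_{(\beta)}T_\alpha=T_\alpha\, a_{(\alpha^{-1}\beta)}
  \qquad(\alpha,\beta\in\Gamma)\,.
\end{equation}
The action of $\Gamma$ and the products on this space are
\begin{equation}
  \label{eq:ops}
  (T_\alpha a)_{(\beta)}=a_{(\beta\alpha)}\,,\qquad
  (a_{(\alpha)}b)_{(\beta)}=[a_{(\beta\alpha)},b_{(\beta)}]\,.
\end{equation}

We again replace the family by its member at $1$. Write
$\Ad_\alpha A=T_\alpha AT_\alpha^{-1}$, and let $F(V)$ be the set of
$A\in\End_\CC V$ such that, for each $v\in V$,
\begin{equation}
  \label{eq:F}
  AT_\gamma v=0\quad\text{for almost all }\gamma\in\Gamma\,.
\end{equation}
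This is a left ideal of $\End_\CC V$ that is stable under right
multiplication by every $T_\alpha$. Hence it is a Lie algebra under the
commutator, and $\Gamma$ acts on it by the automorphisms $\Ad_\alpha$.

\begin{proposition}
\label{prop:F}
The map $a\mapsto A=a_{(1)}$ is a linear bijection
$gc(V,\Gamma)\to F(V)$. It carries the operations \eqref{eq:ops} to
$\Ad_\alpha A$ and $[\Ad_\alpha A,B]$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:cend} with $\alpha=\beta$ gives
$a_{(\beta)}=\Ad_\beta A$. Every family of this form satisfies
\eqref{eq:cend}, both sides being $T_\beta AT_{\beta^{-1}\alpha}$, and
its finiteness condition is \eqref{eq:F}. The right-hand sides in
\eqref{eq:ops} are $\Ad_\beta(\Ad_\alpha A)$ and
$\Ad_\beta[\Ad_\alpha A,B]$.
\end{proof}

\begin{theorem}
\label{thm:gc}
{\rm (a)} For a finitely generated $\CC[\Gamma]$-module $V$, the space
$gc(V,\Gamma)$ is a $\Gamma$-conformal algebra and $V$ is a module over
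it.

{\rm (b)} If $V=\CC[\Gamma]v$ is free of rank $1$, then $gc(V,\Gamma)$
has a $\CC[\Gamma]$-basis $\{a^r\}_{r\in\Gamma}$ such that
\begin{equation}
  \label{eq:gc1}
  a^r{}_{(\alpha)}a^s=\delta_{\alpha,r^{-1}}T_{r^{-1}}a^{rs}
     -\delta_{\alpha,s}\,a^{sr}\,,\qquad
  a^s_{(\alpha)}v=\delta_{\alpha,s^{-1}}T_\alpha v\,.
\end{equation}
\end{theorem}

In \cite{GK} the formulas \eqref{eq:gc1} are the definition of
$gc_1(\Gamma)$ and of its action on $V$. So the theorem says in
particular that $gc_1(\Gamma)$ is a $\Gamma$-conformal algebra, that $V$
is a module over it, and that $gc_1(\Gamma)\simeq gc(V,\Gamma)$.

\begin{proof}
(a) Let $v_1,\dots,v_n$ generate $V$. An element of $F(V)$ kills almost
all of the vectors $T_\gamma v_i$, which span $V$, so it has finite
rank. Let $A,B\in F(V)$. Applying \eqref{eq:F} to bases of $BV$ and
$AV$, we get $AT_\alpha^{-1}B=0$ and $BT_\alpha A=0$ for almost all
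$\alpha$. For these $\alpha$,
\[
  [\Ad_\alpha A,B]
  =T_\alpha(AT_\alpha^{-1}B)-(BT_\alpha A)T_\alpha^{-1}=0\,.
\]
So the pair $(F(V),\Ad)$ is admissible. Now apply
Proposition~\ref{prop:F}, Theorem~\ref{thm:main}, and
Theorem~\ref{thm:mod} with $\rho(A)=A$.

(b) The vectors $e_\gamma=T_\gamma v$ form a basis of $V$, and $F(V)$
consists of the operators that kill almost all of them. It therefore has
the basis of matrix units $E_{\alpha,\beta}$, where
$E_{\alpha,\beta}\,e_\gamma=\delta_{\beta,\gamma}e_\alpha$. Since
$\Ad_\alpha E_{1,r}=E_{\alpha,\alpha r}$, the elements $a^r=E_{1,r}$
form a $\CC[\Gamma]$-basis. The formulas \eqref{eq:gc1} are the matrix
identities
\[
  [E_{\alpha,\alpha r},E_{1,s}]
   =\delta_{\alpha,r^{-1}}E_{r^{-1},s}-\delta_{\alpha,s}E_{1,sr}\,,
  \qquad
  E_{\alpha,\alpha s}\,e_1=\delta_{\alpha,s^{-1}}e_\alpha\,.\qedhere
\]
\end{proof}

\begin{example}
It is suggested in \cite[\S\,4]{GK} that (C0) may fail in $gc(V,\Gamma)$
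for general $V$. This happens for every infinite $\Gamma$. Let
$V=\bigoplus_{r\in\Gamma}V_r$ with each $V_r$ free of rank $1$, and let
$A$ and $B$ act on $V_r$ as $E_{1,1}$ and $E_{1,r}$ respectively. Both
lie in $F(V)$, since a vector has finitely many non-zero components. For
every $\alpha\ne1$, the operator $[\Ad_\alpha A,B]$ acts on $V_\alpha$
as $[E_{\alpha,\alpha},E_{1,\alpha}]=-E_{1,\alpha}\neq0$.
\end{example}

\section{The Lie algebra of formal distributions $\fs(R,\chi)$}
\label{sec:3}

The bracket of $\fs(R,\chi)$ is given in \cite[\S\,3]{GK}, where its
verification is left to the reader. The next lemma and its application
to loop algebras are due to Li
\cite[Lemma~4.1 and Proposition~4.4]{L2}. We include a short proof,
which reads the Jacobi identity in the usual way as a statement about
derivations.

\begin{lemma}
\label{lem:cov}
Let $(\fk,\varphi)$ be an admissible pair, and let $I$ be the span of
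all $T_\alpha x-x$, where $\alpha\in\Gamma$ and $x\in\fk$. Then
$x\circ y=\sum_{\gamma\in\Gamma}[T_\gamma x,y]$ induces a Lie bracket on
$\fk/I$.
\end{lemma}

\begin{proof}
The sum $D_x=\sum_\gamma\ad(T_\gamma x)$ is finite on each vector, so it
is a derivation of $\fk$, and $x\circ y=D_xy$. Reindexing the sum gives
$D_{T_\alpha x}=D_x$ and $T_\alpha D_x=D_xT_\alpha$. Hence $\circ$
descends to $\fk/I$. A derivation of $\fk$ that commutes with $\Gamma$
is also a derivation of $\circ$, and for $D_x$ this is the Jacobi
identity
\[
  x\circ(y\circ u)=(x\circ y)\circ u+y\circ(x\circ u)\,.
\]
Summing $[T_\gamma x,y]=-T_\gamma[T_{\gamma^{-1}}y,x]$ over $\gamma$
gives $x\circ y\equiv-y\circ x$ modulo $I$.
\end{proof}

Let $R$ be a $\Gamma$-conformal algebra and let
$\chi:\Gamma\to\CC^\times$ be a homomorphism. The space $\fs(R,\chi)$ is
the quotient of $R\otimes\CC[t,t^{-1}]$ by the relations
$(T_\alpha a)_n=\chi(\alpha)^{-n}a_n$, where $a_n$ denotes the class of
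$a\otimes t^n$. Put $a(z)=\sum_{n\in\ZZ}a_nz^{-n-1}$.

\begin{corollary}
\label{cor:s}
The space $\fs(R,\chi)$ is a Lie algebra with the bracket
\begin{equation}
  \label{eq:modes}
  [a_m,b_n]=\sum_{\gamma\in\Gamma}\chi(\gamma)^m(a_{(\gamma)}b)_{m+n}\,.
\end{equation}
Any two distributions $a(z)$, $b(z)$ are $\chi(\Gamma)$-local, that is,
$[a(z),b(w)]$ is killed by $\prod_{\lambda\in S}(z-\lambda w)$ for some
finite set $S\subset\chi(\Gamma)$.
\end{corollary}

\begin{proof}
Let $(\fg,\varphi)$ correspond to $R$. The loop algebra
$\fk=\fg\otimes\CC[t,t^{-1}]$, with $\alpha$ acting by
$a\otimes t^n\mapsto\chi(\alpha)^n\,T_\alpha a\otimes t^n$, is an
admissible pair. Here $\fk/I=\fs(R,\chi)$, and the bracket of
Lemma~\ref{lem:cov} is \eqref{eq:modes}. In terms of distributions it
reads
\[
  [a(z),b(w)]=\sum_{\gamma\in\Gamma}
     (a_{(\gamma)}b)(w)\,\delta(z-\chi(\gamma)w)\,,
\]
where $\delta(z-\lambda w)=\sum_{m\in\ZZ}\lambda^mw^mz^{-m-1}$ is killed
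by $z-\lambda w$. So we may take
$S=\{\chi(\gamma)\mid a_{(\gamma)}b\neq0\}$.
\end{proof}

\begin{example}
For $R=gc_1(\ZZ)$ and $\chi(n)=q^n$, formulas \eqref{eq:gc1} and
\eqref{eq:modes} give
\[
  [a^r_m,a^s_n]=(q^{rn}-q^{sm})\,a^{r+s}_{m+n}\,.
\]
These are the relations of the sin algebra, as in
\cite[Example~3.2]{GK}.
\end{example}

\begin{thebibliography}{GuKo}

\bibitem[BDK]{BDK}
B.~Bakalov, A.~D'Andrea and V.~G.~Kac,
\emph{Theory of finite pseudoalgebras},
Adv. Math. \textbf{162} (2001), 1--140; arXiv:math/0007121.

\bibitem[GK]{GK}
M.~I.~Golenishcheva-Kutuzova and V.~G.~Kac,
\emph{$\Gamma$-conformal algebras},
J. Math. Phys. \textbf{39} (1998), 2290--2305; arXiv:q-alg/9709006.

\bibitem[GuKo]{GuKo}
V.~Yu.~Gubarev and P.~S.~Kolesnikov,
\emph{$\Gamma$-conformal algebras of finite type for torsion-free group
$\Gamma$} (in Russian),
Sib. \`Elektron. Mat. Izv. \textbf{11} (2014), 759--770.

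\bibitem[K]{K}
V.~G.~Kac,
\emph{Formal distribution algebras and conformal algebras},
arXiv:q-alg/9709027.

\bibitem[L1]{L1}
H.~Li,
\emph{A new construction of vertex algebras and quasi modules for vertex
algebras},
Adv. Math. \textbf{202} (2006), 232--286; arXiv:math/0404110.

\bibitem[L2]{L2}
H.~Li,
\emph{On certain generalizations of twisted affine Lie algebras and
quasimodules for $\Gamma$-vertex algebras},
J. Pure Appl. Algebra \textbf{209} (2007), 853--871;
arXiv:math/0605155.

\end{thebibliography}

\end{document}
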